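\documentclass[reqno, a4paper, 10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true, linktocpage=true]{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\Rset}{\mathbf{R}}
\newcommand{\Cscr}{\mathscr C}
\newcommand{\Pscr}{\mathscr P}
\newcommand{\Ascr}{\mathscr A}
\newcommand{\E}{\mathbb E}
\newcommand{\bt}{\bar\theta}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1}. \textit{#2}}
\DeclareMathOperator{\cost}{cost}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\allowdisplaybreaks

\title[The best constant in the reversed HLS inequality]
{A uniform asymptotic formula for the best constant in the reversed Hardy--Littlewood--Sobolev inequality on $\Rset^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

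\begin{abstract}
We study the best constant in the reversed Hardy--Littlewood--Sobolev inequality
\[
\int_{\Rset^n}\int_{\Rset^n} f(x)|x-y|^\lambda g(y)\,dxdy\ge \Cscr_{n,p,r}\|f\|_{L^p(\Rset^n)}\|g\|_{L^r(\Rset^n)},
\]
where $f,g\ge0$, $p,r\in(0,1)$ and $1/p+1/r-\lambda/n=2$. Its value is known when $p=r$ or $\lambda=2$. We give an explicit formula that determines $\Cscr_{n,p,r}$ up to an absolute factor for all $n$, $p$ and $r$. The factor tends to $1$, uniformly in the other parameters, when $\max\{p,r\}$ tends to $0$ or $1$ and when $\lambda/n^2$ tends to $0$ or $\infty$. For $n+\lambda\ge2$ we also exhibit a function that is optimal up to the factor $16$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One of the basic estimates of potential theory is the Hardy--Littlewood--Sobolev (HLS) inequality \cite{HL,So}. It bounds $\iint f(x)|x-y|^{-\lambda}g(y)\,dxdy$ from above by a multiple of $\|f\|_p\|g\|_r$ when $p,r>1$, $0<\lambda<n$ and $1/p+1/r+\lambda/n=2$. Lieb \cite{L} showed that optimal functions exist, and he found the best constant when $p=r$ or when one exponent equals $2$.

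For positive powers of the distance the inequality changes direction. Let $p,r\in(0,1)$ and $\lambda>0$ satisfy $1/p+1/r-\lambda/n=2$. Dou and Zhu \cite{DZ} and Beckner \cite{Be} proved that
\begin{equation}\label{eqRHLS}
I(f,g):=\int_{\Rset^n}\int_{\Rset^n} f(x)|x-y|^\lambda g(y)\,dxdy\ge \Cscr_{n,p,r}\|f\|_{p}\|g\|_{r}
\end{equation}
for all non-negative $f$ and $g$, with a positive constant. From now on $\Cscr_{n,p,r}$ is the best constant. Equivalently, it is the infimum of $\|I_\lambda f\|_q/\|f\|_p$, where $I_\lambda f=|\cdot|^\lambda*f$ and $q=r/(r-1)$. By symmetry \emph{we assume throughout that $p\ge r$}, and we write
\[
\alpha=\frac1p-1,\quad \beta=\frac1r-1,\quad \gamma=\alpha+\beta=\frac\lambda n,\quad \theta=\frac\alpha\gamma\in\Big(0,\frac12\Big],\quad \bt=1-\theta,\quad \nu=n\theta .
\]
The volume of the unit ball is denoted by $\omega_n$.

Ng\^o and Nguyen \cite{NN} proved that $\Cscr_{n,p,r}$ is always attained. They also gave a layer cake proof of \eqref{eqRHLS}, which yields the explicit bound\footnote{The arXiv version of \cite{NN} displays $(pr)^{1+\gamma}$ in place of $pr$. Formula \eqref{eqNN} is what the computation there gives.}
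\begin{equation}\label{eqNN}
\Cscr_{n,p,r}\ge \frac1{2pr}\Big(\frac{\theta}{4\omega_n}\Big)^{\gamma}.
\end{equation}
The exact constant is known in two cases. For $p=r$ it was found in \cite{DZ,Be,NN} by conformal invariance. For $\lambda=2$ it was computed by Guo, Pu and Xia \cite{GPX} from the Carlson--Levin inequality, following Carrillo, Delgadino, Dolbeault, Frank and Hoffmann \cite{CDDFH}. For general $\lambda$, the paper \cite{GPX} contains another explicit lower bound. Both that bound and \eqref{eqNN} can be too small by a factor exponential in $\lambda$. For weighted versions of \eqref{eqRHLS}, see \cite{CLLT}.

The purpose of this paper is to determine $\Cscr_{n,p,r}$, up to a factor independent of all parameters, in the whole admissible range. Let $K(t)$ be the average of $|te_1-\xi|^\lambda$ over $\xi\in\mathbb S^{n-1}$. Thus
\[
K(t)={}_2F_1\Big(-\frac\lambda2,1-\frac{n+\lambda}2;\frac n2;t^2\Big)\quad (0\le t<1),\qquad K(t)=t^\lambda K(1/t).
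\]
With $G(x)=(1+x)\log(1+x)-x\log x$, we put
\[
Z=\int_0^\infty \frac{t^{\nu-1}\,dt}{K(t)^{n/\lambda}},\qquad
\Pscr=\big(n\omega_n\theta^\theta\bt^{\bt}Z\big)^{-\lambda/n},\qquad
\Ascr=e^{-[G(\alpha)+G(\beta)-G(\gamma)]/2}.
\]
Our first result replaces \eqref{eqNN} by a two-sided estimate.

\begin{theorem}\label{thmBOUNDS}
If $n+\lambda\ge2$, then
\[
\Ascr\Pscr\le \Cscr_{n,p,r}\le \Pscr .
\]
In the remaining case $n=1$, $\lambda<1$, we have $\Ascr\Pscr\le \Cscr_{n,p,r}\le 4^\alpha\Pscr$.
\end{theorem}

Since $G$ is increasing and concave, $e^{-G(\alpha)/2}\le\Ascr\le1$. In particular $\Ascr\ge1/2$ if $p\ge1/2$. Since $(1+x)\log(1+x)$ is superadditive, we also have $\Ascr\ge 2^{-\gamma/2}$. So in the case $n=1$, $\lambda<1$ the two bounds differ by a factor less than $3$.

However, $\Ascr\to0$ as $p\to0$, and then Theorem \ref{thmBOUNDS} leaves an unbounded gap. The next theorem removes it.

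\begin{theorem}\label{thmFUNCTION}
Let $n+\lambda\ge2$ and $f_*(x)=K\big(|x|^{1/\theta}\big)^{-n/(\lambda p)}$. Then
\[
\frac1{16}\,\frac{\|I_\lambda f_*\|_q}{\|f_*\|_p}\le \Cscr_{n,p,r}\le\frac{\|I_\lambda f_*\|_q}{\|f_*\|_p}.
\]
\end{theorem}

Our main result gives the ratio $\Cscr_{n,p,r}/\Pscr$ in closed form, up to a controlled error. Let $B$ be the Beta function, $\Psi=\Gamma'/\Gamma$, and
\[
\begin{split}
D={}&\Big(\nu-\frac12\Big)\Psi(\nu)+\Big(n-\nu-\frac12\Big)\Psi(n-\nu)-(n-1)\Psi(n)\\
&-\log B(\nu,n-\nu)+\frac12\log\frac{2\pi e}{n}.
\end{split}
\]

\begin{theorem}\label{thmMAIN}
There is an absolute constant $C$ such that, for all $n\ge1$ and $0<r\le p<1$,
\[
\Cscr_{n,p,r}=\Pscr\,\big(\Ascr e^{D}\big)^{1-\tau}\,p^{\tau/2}\,e^{\mathcal E}\qquad\text{with}\quad |\mathcal E|\le C\delta^{1/4},
\]
where $\tau=p^\nu$, $\ell=\log(1/p)$ and $\delta=\min\{\ell,1/\ell,\nu,1/\nu\}\le1$.
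\end{theorem}

Because $\alpha/\nu=\lambda/n^2$, we have $\delta\to0$ exactly when $(p,\lambda/n^2)$ leaves every compact subset of $(0,1)\times(0,\infty)$. In a fixed dimension the formula is therefore asymptotically exact along the entire boundary of the square of exponents $(0,1)^2$. Three special cases are worth recording.

\begin{corollary}\label{corLIMITS}
The following asymptotic equivalences hold.
\begin{itemize}
\item[(i)] If $n$ and $\lambda$ are fixed and $p\to1$, then $\Cscr_{n,p,r}\sim(\theta/\omega_n)^{\lambda/n}$.
\item[(ii)] If $\lambda/n^2\to0$, then $\Cscr_{n,p,r}\sim\Ascr\Pscr$, uniformly in $p$.
\item[(iii)] If $n$ and $\theta$ are fixed and $\lambda\to\infty$, then, with $B=B(\nu,n-\nu)$,
\[
\Cscr_{n,p,r}\sim e^D\Ascr\Pscr\sim\frac{\Gamma(n/2)\,e^{(n/2-\nu)(\Psi(n-\nu)-\Psi(\nu))}}{2B\sqrt{\theta\bt}}\Big(\frac2\lambda\Big)^{n/2}\big(n\omega_n\theta^\theta\bt^{\bt}B\big)^{-\lambda/n}.
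\]
\end{itemize}
\end{corollary}

We do not obtain the exact value of $\Cscr_{n,p,r}$ for individual parameters with $p\ne r$ and $\lambda\ne2$. When $\lambda$ is comparable to $n^2$ and $p$ stays away from $0$ and $1$, our results determine it only up to a bounded factor.

Let us comment on the proofs. As in \cite{L,DZ}, logarithmic coordinates turn \eqref{eqRHLS} into a convolution inequality on the line. The bound $\Ascr\Pscr$ then comes from the sharp reversed Young inequality of Brascamp and Lieb \cite{BL}. Since $D\sim1/(2\nu)$ as $\nu\to0$, part (iii) above shows that this bound can be too small by an arbitrarily large factor. We replace it by Lemma \ref{lemCOUPLING}, which attaches a lower bound to a coupling of three uniform random variables, and we construct couplings adapted to the kernel. The lemma combines monotone transport, as in Barthe's proof of Young's inequality \cite{Ba}, with the use of entropy and couplings for reverse inequalities found in \cite{LCCV,AC}.

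Throughout the paper, $C$ and the constants implicit in $\lesssim$ and $O(\cdot)$ are absolute.

\section{Explicit bounds for the best constant: Proof of Theorem \ref{thmBOUNDS}}

We define
\[
W(z)=\gamma^{-1}\log K(e^z)-\nu z+\log Z,\qquad \rho=e^{-W},\qquad \kappa=\gamma\theta\bt\in[\alpha/2,\alpha].
\]
Then $\rho$ is a probability density on $\Rset$. The function $W(z)+\nu z$ has a finite limit at $-\infty$, and $W(z)-(n-\nu)z$ has one at $+\infty$. We also set
\[
R=\log(\Pscr/\Cscr_{n,p,r}),\qquad R_Y=-\log\Ascr .
\]

\begin{lemma}\label{lemCONVEX}
If $N:=n+\lambda-2\ge0$, then $W$ is convex. Hence $-\nu\le W'\le n-\nu$.
\end{lemma}

\begin{proof}
The function $\chi(z)=e^{-\lambda z/2}K(e^z)$ is the spherical average of $(2\cosh z-2\xi_1)^{\lambda/2}$. So it is even and continuous, and on $(0,\infty)$ it is smooth with $y:=\chi'/\chi>0$. It suffices to show that $y'\ge0$ on $(0,\infty)$.

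With $z=\log(|x|/|x'|)$, the function $(|x||x'|)^{\lambda/2}\chi(z)$ is the average of $|Ox-x'|^\lambda$ over $O\in O(n)$. For $z\neq0$ it therefore has the same Laplacian in $x$ as in $x'$. Writing $c=n-2$, this reads
\[
\Big(\partial_z+\frac\lambda2\Big)\Big(\partial_z+\frac\lambda2+c\Big)\chi=e^{2z}\Big(\partial_z-\frac\lambda2\Big)\Big(\partial_z-\frac\lambda2-c\Big)\chi .
\]
With $u=\coth z$ we obtain, for $z>0$,
\begin{equation}\label{eqRiccati}
y'=Nuy-y^2-\frac\lambda2\Big(\frac\lambda2+c\Big),\qquad y''=(Nu-2y)y'-Ny(u^2-1).
\end{equation}
The second identity shows that $y'\chi^2(\sinh z)^{-N}$ is non-increasing, and strictly decreasing if $N>0$. For large $z$,
\begin{equation}\label{eqInfinity}
\log\chi(z)=\frac{\lambda z}2+\frac{\lambda N}{2n}e^{-2z}+\cdots,
\end{equation}
with a convergent power series in $e^{-2z}$. Thus $y'\chi^2(\sinh z)^{-N}=O_{n,\lambda}(e^{-nz})$ tends to $0$. Hence $y'\ge0$, and $y'>0$ if $N>0$.
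\end{proof}

We now prove Theorem \ref{thmBOUNDS} in four steps.

\step1{Reduction to the line.}
Symmetric decreasing rearrangement of $f$ and $g$ preserves their norms and does not increase $I(f,g)$; see \cite{BL} and \cite[Lemma 1]{NN}. So only radial functions matter. Write them as
\[
f(x)=|x|^{-n/p}\phi\big(\theta^{-1}\log|x|\big),\qquad g(y)=|y|^{-n/r}\psi\big(-\bt^{-1}\log|y|\big).
\]
Then $\|f\|_p=(n\omega_n\theta)^{1+\alpha}\|\phi\|_p$ and $\|g\|_r=(n\omega_n\bt)^{1+\beta}\|\psi\|_r$. In polar coordinates,
\begin{equation}\label{eqLine}
\frac{I(f,g)}{\|f\|_p\|g\|_r}=\Pscr\,Q(\phi,\psi),\qquad
Q(\phi,\psi)=\frac{\iint_{\Rset^2}\phi(s)\psi(t)e^{\gamma W(\theta s+\bt t)}\,dsdt}{\|\phi\|_p\|\psi\|_r}.
\end{equation}
Consequently $\inf Q=e^{-R}$.

\step2{The lower bound.}
The reversed Young inequality \cite{BL,Ba} states that non-negative functions on $\Rset$ satisfy
\[
\|\phi_1*\psi_1\|_{1/(1+\gamma)}\ge\frac{c_\alpha c_\beta}{c_\gamma}\|\phi_1\|_p\|\psi_1\|_r,\qquad c_x=\big(x^x(1+x)^{1+x}\big)^{-1/2}.
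\]
Since $\int\rho=1$, the reversed H\"older inequality gives $\int(\phi_1*\psi_1)e^{\gamma W}\ge\|\phi_1*\psi_1\|_{1/(1+\gamma)}$. Taking $\phi_1=\phi(\cdot/\theta)$ and $\psi_1=\psi(\cdot/\bt)$, we get $Q\ge\theta^\alpha\bt^\beta c_\alpha c_\beta/c_\gamma=\Ascr$.

\step3{The upper bound.}
Let $n+\lambda\ge2$ and put
\[
\Delta(s,t)=\alpha W(s)+\beta W(t)-\gamma W(\theta s+\bt t),
\]
\[
m(t)=\int_{\Rset}\rho(s)e^{-\Delta(s,t)}ds,\qquad H=-\int_{\Rset}\rho\log m .
\]
By Lemma \ref{lemCONVEX} we have $\Delta\ge0$, so $m\le1$ and $H\ge0$. Up to a constant factor, $f_*$ corresponds to $\phi_*=\rho^{1+\alpha}$. This function satisfies $\|\phi_*\|_p=1$ and $\int\phi_*(s)e^{\gamma W(\theta s+\bt t)}ds=\rho(t)^{-\beta}m(t)$. The sharpness of the reversed H\"older inequality, followed by Jensen's inequality, gives
\[
\inf_\psi Q(\phi_*,\psi)=\Big(\int_{\Rset}\rho\,m^{-1/\beta}\Big)^{-\beta}\le e^{-H}.
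\]
Since $I(f_*,g)\ge\|I_\lambda f_*\|_q\|g\|_r$, it follows that
\begin{equation}\label{eqUpper}
\Cscr_{n,p,r}\le\frac{\|I_\lambda f_*\|_q}{\|f_*\|_p}\le\Pscr e^{-H},\qquad\text{and so}\quad R\ge H\ge0 .
\end{equation}

\step4{The case $n=1$, $\lambda<1$.}
For $t\le1$ we have $(1-t^2)^{\lambda/2}\le K(t)\le1$, by the arithmetic-geometric mean inequality and concavity. Hence $K\le\widetilde K:=\max\{1,t\}^\lambda$. As $\log\widetilde K(e^z)$ is convex, Step 3 applies to $\widetilde K$, with $Z$ replaced by $\widetilde Z=1/(\theta\bt)$. It gives $\Cscr_{n,p,r}\le\Pscr(Z/\widetilde Z)^\lambda$. Finally,
\[
Z-\widetilde Z\le2\int_0^1\big((1-t^2)^{-1/2}-1\big)\frac{dt}t=\log4 ,
\]
so $(Z/\widetilde Z)^\lambda\le(1+\theta\log4)^\lambda\le4^\alpha$. This proves Theorem \ref{thmBOUNDS}.

\section{An almost optimal function: Proof of Theorem \ref{thmFUNCTION}}

In this section $n+\lambda\ge2$. Let $\zeta:(0,1)\to\Rset$ be the inverse of the distribution function of $\rho$, and let $A(u)=\rho(\zeta(u))$. Then $A'=-W'\circ\zeta$ almost everywhere. So $A$ is concave and Lipschitz on $[0,1]$, with $A(0)=A(1)=0$.

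\begin{lemma}\label{lemCOUPLING}
Let $U,U_1,U_2$ be random variables, each uniform on $(0,1)$, such that $(U_1,U_2)$ has a bounded density $c$. Put $A_i(u)=\E[A'(U)\mathbf 1_{\{U_i<u\}}]$. If $A_i>0$ on $(0,1)$ and $\log(A/A_i)$ is integrable for $i=1,2$, then
\[
R\le\iint c\log c+\alpha\int_0^1\log\frac A{A_1}+\beta\int_0^1\log\frac A{A_2}.
\]
\end{lemma}

\begin{proof}
By monotone and dominated convergence, it is enough to bound $Q(\phi,\psi)$ from below when each of $\phi,\psi$ is continuous and positive on a compact interval and zero elsewhere. Normalize $\|\phi\|_p=\|\psi\|_r=1$, and let $S,T\in C^1[0,1]$ be the inverse distribution functions of $\phi^p$ and $\psi^r$. Then $\phi(S)S'=(S')^{-\alpha}$ and $\psi(T)T'=(T')^{-\beta}$, so
\[
Q=\int_0^1\int_0^1S'(u)^{-\alpha}T'(v)^{-\beta}e^{\gamma W(\theta S(u)+\bt T(v))}\,dudv .
\]
Jensen's inequality with respect to $c$ gives
\[
\log Q\ge-\iint c\log c-\alpha\int_0^1\log S'-\beta\int_0^1\log T'+\gamma\,\E W\big(\theta S(U_1)+\bt T(U_2)\big).
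\]
The variable $X=\zeta(U)$ has density $\rho$. We bound the last term by means of $W(x)\ge W(X)+W'(X)(x-X)$. Here $\E W(X)=-\int_0^1\log A$ and $\E[XW'(X)]=1$. Moreover, since $\E A'(U)=0$,
\[
\E[W'(X)S(U_1)]=\E\Big[A'(U)\int_{U_1}^1S'\Big]=\int_0^1S'A_1,
\]
and similarly for $T$. Therefore
\[
\begin{split}
\log Q\ge-\iint c\log c&+\alpha\int_0^1\big(S'A_1-1-\log(S'A)\big)\\
&+\beta\int_0^1\big(T'A_2-1-\log(T'A)\big).
\end{split}
\]
The inequality $x-1\ge\log x$ finishes the proof.
\end{proof}

We always apply this lemma in the following way. Split $\Rset$ into finitely many intervals $J$, at least two, and let $\hat J=\zeta^{-1}(J)$ and $w_J=|\hat J|=\int_J\rho$. Pick $J$ with probability $w_J$. Then pick $U,U_1,U_2$, each uniform on $\hat J$, by a rule that may depend on $J$. The density $c$ is supported on the squares $\hat J\times\hat J$. Also $A_i=A$ at the endpoints of $\hat J$, and the values of $A_i$ on $\hat J$ depend only on the rule used there. Thus
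\begin{equation}\label{eqCost}
R\le\sum_J\cost(J),\qquad\cost(J)=\iint_{\hat J\times\hat J}c\log c+\int_{\hat J}\Big(\alpha\log\frac A{A_1}+\beta\log\frac A{A_2}\Big).
\end{equation}
The \emph{independent rule} takes $U_2=U$, and $U_1$ independent of $U$. On $\hat J$ we then have $A_2=A$, while $A_1$ is the chord $A_J$ of $A$ over $\hat J$. For this rule
\begin{equation}\label{eqIndependent}
\cost(J)=-w_J\log w_J+\alpha\int_{\hat J}\log\frac A{A_J}.
\end{equation}

\step1{Choice of the partition.}
For $s<t$ let
\[
\Delta_0(s,t)=\Delta_0(t,s)=\alpha\Big[W(s)+W(t)-2W\Big(\frac{s+t}2\Big)\Big]=\alpha\int_s^t\min\{z-s,t-z\}\,dW'(z).
\]
Since $\theta s+\bt t=2\theta\frac{s+t}2+(1-2\theta)t$, convexity gives $\Delta\ge\Delta_0$. The integral formula shows that $\Delta_0$ is monotone and superadditive as a function of the interval $[s,t]$.

Put $a=\log(3/2)$. Starting from $0$, we mark off consecutive intervals with $\Delta_0=a$ in both directions for as long as possible. The process stops, because $W$ is asymptotically affine and so $\Delta_0(0,\cdot)$ is bounded. Together with the two remaining half-lines we obtain consecutive intervals $J_1,\dots,J_k$, with masses $w_1,\dots,w_k$, such that $\Delta_0\le a$ on each $J_i\times J_i$.

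\step2{An upper bound for $R$.}
Let $J=[s,t]$ satisfy $\Delta_0(s,t)\le a$, and let $\tilde\rho$ be the log-affine function that agrees with $\rho$ at $s$ and $t$. A non-negative concave function on $J$ is at most twice its value at the midpoint. Hence $\tilde\rho\le\rho\le e^{a/\alpha}\tilde\rho$ on $J$. For $z=\zeta(u)\in J$ we deduce
\[
A_J(u)=\frac{\rho(s)\int_z^t\rho+\rho(t)\int_s^z\rho}{\int_s^t\rho}
\ge e^{-a/\alpha}\frac{\tilde\rho(s)\int_z^t\tilde\rho+\tilde\rho(t)\int_s^z\tilde\rho}{\int_s^t\tilde\rho}=e^{-a/\alpha}\tilde\rho(z).
\]
So $\alpha\log(A/A_J)\le2a$ on $\hat J$. Passing to the limit, the same holds for the two half-lines. By \eqref{eqCost} and \eqref{eqIndependent},
\[
R\le-\sum_iw_i\log w_i+2a .
\]

\step3{A lower bound for $H$.}
For $t\in J_i$, superadditivity gives
\[
m(t)\le m_i:=\sum_jw_j\,(2/3)^{(|i-j|-1)_+}.
\]
We have $\sum_im_i\le3+2\sum_{j\ge1}(2/3)^j=7$. By Jensen's inequality $\sum_iw_i\log(m_i/w_i)\le\log7$, and therefore
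\[
H\ge-\sum_iw_i\log w_i-\log7\ge R-\log(63/4).
\]
Thus $\Pscr e^{-H}\le16\,\Cscr_{n,p,r}$, and Theorem \ref{thmFUNCTION} follows from \eqref{eqUpper}.

\section{The asymptotically sharp constant: Proof of Theorem \ref{thmMAIN} and Corollary \ref{corLIMITS}}

Theorem \ref{thmMAIN} asserts that $|R-R_*|\lesssim\delta^{1/4}$, where
\[
R_*=(1-\tau)(R_Y-D)+\tau\ell/2,\qquad\tau=e^{-\nu\ell},\qquad \ell=\log(1+\alpha).
\]

\subsection{Preliminaries}

We begin with two estimates for $D$. Let
\[
d(x)=\Big(x-\frac12\Big)\Psi(x)-\log\Gamma(x)-x+\frac12\log(2\pi e).
\]
Then $D=d(\nu)+d(n-\nu)-d(n)+(\Psi(n)-\log n)/2$. By Stirling's formula and the expansion of $\Gamma$ at $0$, we have $|d(x)|\lesssim1/x$ on $(0,\infty)$ and $|d'|\lesssim1$ on $[1/2,\infty)$. Hence
\begin{equation}\label{eqD1}
|D|\lesssim1/\nu .
\end{equation}
For $\nu\le1/2$, with the bounded quantity $b_n=\Psi(n)-\log n-\Psi(1)$, we also get
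\begin{equation}\label{eqD2}
D-\frac12=\frac1{2\nu}+\log\nu-1+\frac12\log(2\pi)+\frac{b_n}2+O(\nu).
\end{equation}

The next two lemmas describe $W$ in high dimensions and for large $\lambda/n$.

\begin{lemma}\label{lemHIGH}
If $n\ge4$, then $W\in C^2$ and $\log W''$ is $2$-Lipschitz. At the minimum point of $W$ we have $W''\ge\nu/3$.
\end{lemma}

\begin{proof}
Since $|te_1-\xi|\ge\sqrt t\,|e_1-\xi|$ and $|e_1-\xi|^{\lambda-2}$ is integrable on the sphere, $K\in C^2(0,\infty)$. We use the notation from the proof of Lemma \ref{lemCONVEX}. The function $\gamma W''=y'$ is even, so we work on $z>0$. There $u>1$, $y'>0$ and $v:=\lambda/2-y>0$.

Let $\eta=y''/y'$. By \eqref{eqInfinity}, $\eta\to-2$ at infinity. By \eqref{eqRiccati},
\begin{equation}\label{eqEta}
Nu-2y-\eta=Ny(u^2-1)/y'.
\end{equation}
Differentiating and using $u'=1-u^2$, we find $\eta'=\Pi(\eta)$, where
\[
\Pi(x)=-x^2+\big((N-2)u-2y\big)x+2N-4uy-2y' .
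\]
We have $\Pi(-2)=-(u-1)(2N-4+4y)-2y'<0$. Also $(N-2)u-2y\ge n-4+2v>0$, so $\Pi<0$ on $(-\infty,-2]$. If $\eta<-2$ at some point, then $\eta$ decreases from that point on and cannot tend to $-2$. Hence $\eta\ge-2$, and integration over $(z,\infty)$ gives $y'\le2v$. Consequently
\[
\Pi(2)=2(u+1)(n-4+2v)-2y'\ge4v>0 .
\]
So $\eta$ cannot cross the level $2$ downwards, and $\eta\le2$.

Next, \eqref{eqRiccati} and $y'>0$ give $Ny(u-1)\ge v(v+c)$ and $uy\ge\lambda/4\ge v/2$. The left side of \eqref{eqEta} is at most $N(u-1)+2(v+c)$, because $c\ge2$. Therefore
\[
\frac1{y'}\le\frac1{y(u+1)}+\frac{2(v+c)}{Ny(u-1)(u+1)}\le\frac3v .
\]
By continuity $y'\ge v/3$ also at $z=0$. The minimum point $z_*$ of $W$ satisfies $y(z_*)=\lambda(\theta-1/2)$. Hence $z_*\le0$ and $v(-z_*)=\lambda\theta$, which gives $W''(z_*)\ge\lambda\theta/(3\gamma)=\nu/3$.
\end{proof}

We shall compare $W$ with
\[
W_0(z)=n\log(1+e^z)-\nu z+\log B(\nu,n-\nu).
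\]
The function $\rho_0=e^{-W_0}$ is a probability density. Note that $W_0''=ne^z/(1+e^z)^2$, so $\log W_0''$ is $1$-Lipschitz.

\begin{lemma}\label{lemLOGISTIC}
Let $\gamma\ge8$ and $\varepsilon=n/\gamma=\nu/\alpha$. Then $W\in C^2$ and
\[
|W'-W_0'|+|W''-W_0''|\lesssim\varepsilon\quad\text{on }\Rset .
\]
Moreover $-\nu\le W'(z)\le W_0'(z)\le ne^z-\nu$ for $z\le0$.
\end{lemma}

\begin{proof}
Let $\xi$ be uniform on the sphere, $b=(1+\xi_1)/2$ and $k=(n-1)/2$. Then $b$ has the law $\mathrm{Beta}(k,k)$ if $n\ge2$, and is uniform on $\{0,1\}$ if $n=1$. With $w=\cosh^{-2}(z/2)$ we have
\begin{equation}\label{eqF}
K(e^z)=(1+e^z)^\lambda F(w),\qquad F(w)=\E(1-wb)^{\lambda/2}.
\end{equation}
Let $\langle\cdot\rangle$ be the expectation with the weight $(1-wb)^{\lambda/2}/F(w)$. Put $Y=wb/(1-wb)$ and $M(w)=-wF'/F$. Differentiation gives
\[
M=\frac\lambda2\langle Y\rangle,\qquad wM'=\frac\lambda2\langle Y+Y^2\rangle-\frac{\lambda^2}4\big(\langle Y^2\rangle-\langle Y\rangle^2\big),
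\]
\[
\gamma(W'-W_0')=M\tanh\frac z2,\qquad\gamma(W''-W_0'')=\frac w2M-wM'\tanh^2\frac z2 .
\]
The last assertion of the lemma follows from $M\ge0$ and Lemma \ref{lemCONVEX}. It remains to prove that $M+|wM'|\lesssim n$.

Let $n\ge3$. Under $\langle\cdot\rangle$, the variable $x=wb$ has density proportional to $x^{k-1}(1-x)^{\lambda/2}(w-x)^{k-1}$ on $(0,w)$. For $w_1<w_2$, the density at $w_1$ divided by the density at $w_2$ is non-increasing in $x$, because $k\ge1$. So $\langle Y\rangle$ and $\langle Y^2\rangle$ are non-decreasing in $w$. Evaluating at $w=1$, we get
\[
\langle Y^2\rangle\le\frac{k(k+1)}{(k+\lambda/2-1)(k+\lambda/2-2)}\lesssim\frac{n^2}{\lambda^2}.
\]
Hence $M\lesssim n$ and $0\le wM'\le\frac\lambda2\langle Y+Y^2\rangle\lesssim n$.

Let $n\le2$. Then $\mathbb P(b\le x)$ is comparable to $x^k$ on $(0,1]$. So $F(w)\gtrsim\mathbb P(\lambda wb\le1)\gtrsim(1+\lambda w)^{-k}$. Since $\lambda\ge8$,
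\[
F(w)\langle Y^2\rangle\le\E\big[(wb)^2e^{-\lambda wb/4}\big]\lesssim\lambda^{-2}\,\E e^{-\lambda wb/8}\lesssim\lambda^{-2}(1+\lambda w)^{-k}.
\]
Thus $\langle Y^2\rangle\lesssim\lambda^{-2}$, and $M+|wM'|\lesssim1$.
\end{proof}

The independent rule is too wasteful for exact asymptotics. On short intervals we use reflected Gaussian noise instead.

\begin{lemma}\label{lemFOLD}
Let $W\in C^2$ be convex, $J$ a bounded interval, $h>0$ and $0<\eta\le1/2$. Suppose that
\[
\sup_JW-\inf_JW\le\eta,\qquad\sup_JW''\le\min\{1,\eta\kappa\}h,\qquad\kappa h|J|^2\ge\eta^{-4}.
\]
Then there is a rule on $\hat J$, admissible in \eqref{eqCost}, for which
\[
\cost(J)\le\int_J\rho\Big(\frac12\log\frac{\kappa h}{2\pi}+W+C\eta\Big).
\]
\end{lemma}

\begin{proof}
Identify $\hat J$ with $[0,w]$, and let $\varpi(x)=\operatorname{dist}(x,2w\mathbf Z)$. Put $\rho_J=\inf_J\rho$ and $\sigma=\rho_J/\sqrt{\kappa h}$. Since $w\ge\rho_J|J|$, we have $\sigma\le\eta^2w$. Let $X$ be uniform on the circle $\Rset/2w\mathbf Z$, and let $\xi$ be an independent standard Gaussian variable. We take
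\[
U=\varpi(X),\qquad U_1=\varpi(X+\bt\sigma\xi),\qquad U_2=\varpi(X-\theta\sigma\xi).
\]
Each of the three arguments of $\varpi$ is uniform on the circle and independent of $\xi$.

Given $U_2=u$, the variable $U_1$ has the law of $\varpi(u+\sigma\xi)$, whose density is bounded uniformly in $u$. The map $\varpi$ is an isometry on each interval $[jw,(j+1)w]$. So applying it lowers the differential entropy $\log(\sigma\sqrt{2\pi e})$ of $u+\sigma\xi$ by at most the discrete entropy of $j=\lfloor(u+\sigma\xi)/w\rfloor$. For $u$ uniform on $[0,w]$ we have $\E|j|=\sigma\E|\xi|/w\le\eta^2$. Among laws on $\{0,1,\dots\}$ with mean $\mu$, the largest entropy is $G(\mu)$. So the entropy of $j$ is at most $G(\eta^2)+\eta^2\log2\lesssim\eta$, and conditioning on $u$ does not increase it. We conclude that
\[
\iint_{\hat J\times\hat J}c\log c\le w\big(-\log(\sigma\sqrt{2\pi e})+C\eta\big).
\]

Let $a$ be the odd $2w$-periodic extension of $A-A_J$. Since $A''=-(W''/\rho)\circ\zeta$, the derivative $a'$ is Lipschitz with constant $\sup_JW''/\rho_J$. We have $A_1'(u)=\E[A'(U)\mid U_1=u]=A_J'+\E a'(u+\bt\sigma\xi)$, and hence $A_1(u)=A_J(u)+\E a(u+\bt\sigma\xi)$. Taylor's formula and $A\ge\rho_J$ give
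\[
\Big|\frac{A_1}A-1\Big|\le\frac{\bt^2\sigma^2\sup_JW''}{2\rho_J^2}\le\frac{\bt^2}2\min\Big\{\frac1\kappa,\eta\Big\}.
\]
The same bound holds for $A_2$, with $\theta$ in place of $\bt$. As $\alpha\bt^2+\beta\theta^2=\kappa$, we obtain $\alpha\log(A/A_1)+\beta\log(A/A_2)\le(1+\eta)/2$. Adding the two contributions and using $-\log\rho_J\le W+\eta$ on $J$ proves the lemma.
\end{proof}

\subsection{The case of large \texorpdfstring{$\nu$}{nu}}

In this regime $\rho$ is nearly Gaussian, and the bound from Young's inequality is nearly attained.

\begin{proposition}\label{proGAUSS}
If $\epsilon:=((1-p)\nu)^{-1/2}$ is smaller than a suitable absolute constant, then $R_Y-C\epsilon\le R\le R_Y$.
\end{proposition}

\begin{proof}
The upper bound is part of Theorem \ref{thmBOUNDS}. Since $n\ge2\nu\ge4$, Lemma \ref{lemHIGH} applies. Translating $W$ does not change $\inf Q$, so we assume that its minimum is at $0$. Put $V=W-W(0)$, $b=W''(0)\ge\nu/3$ and $\Omega(x)=x^2/(2+2|x|)$. By Lemma \ref{lemHIGH},
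\[
W(z+x)-W(z)-W'(z)x\ge W''(z)\frac{e^{-2|x|}-1+2|x|}4\ge W''(z)\Omega(x).
\]
Since $\Omega(tx)\ge t^2\Omega(x)$ for $0\le t\le1$, it follows that
\begin{equation}\label{eqGap}
\Delta(z+\bt x,z-\theta x)\ge\kappa be^{-2|z|}\Omega(x).
\end{equation}
If $\Omega(x)\le v$, then $|x|\le\sqrt{2v}+2v$. The layer cake formula therefore gives
\begin{equation}\label{eqOmega}
\int_{\Rset}e^{-t\Omega(x)}dx\le\sqrt{2\pi/t}+4/t\qquad(t>0).
\end{equation}

We also have $b\Omega(z)\le V(z)\le bz^2e^{2|z|}/2$. Hence $|\{V\le v\}|=2\sqrt{2v/b}+O(v/b)$ for all $v>0$. Let $j(s)=\int e^{-sV}=\int_0^\infty se^{-sv}|\{V\le v\}|\,dv$. Inserting the last estimate into this integral and into its derivative, we find
\begin{equation}\label{eqj}
j(s)=\sqrt{\frac{2\pi}{sb}}\,(1+O(\epsilon)),\qquad\frac{j'(s)}{j(s)}=-\frac1{2s}+O\big(s^{-3/2}b^{-1/2}\big)\qquad(1-p\le s\le1).
\end{equation}

Now take $\phi=e^{-(1+\gamma)\theta V}$ and $\psi=e^{-(1+\gamma)\bt V}$. Then $\|\phi\|_p=j(s_1)^{1+\alpha}$ and $\|\psi\|_r=j(s_2)^{1+\beta}$, where
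\[
s_1=\frac{\theta(1+\gamma)}{1+\alpha}=1-\frac{\bt}{1+\alpha},\qquad s_2=\frac{\bt(1+\gamma)}{1+\beta}=1-\frac\theta{1+\beta}.
\]
Both numbers lie in $[1-p,1]$. Integrating \eqref{eqj} gives $\log(j(s_i)/j(1))=-\frac12\log s_i+O((1-s_i)\epsilon)$, so
\[
\|\phi\|_p\|\psi\|_r=j(1)^{2+\gamma}s_1^{-(1+\alpha)/2}s_2^{-(1+\beta)/2}e^{O(\epsilon)}.
\]
Since $e^{W}=j(1)e^V$, the numerator of $Q$ equals
\[
j(1)^\gamma\iint_{\Rset^2}\exp\big(-V(z)-(1+1/\gamma)\Delta(z+\bt x,z-\theta x)\big)\,dxdz .
\]
Let $\kappa_1=(1+\gamma)\theta\bt\ge(1-p)/2$. By \eqref{eqGap} and \eqref{eqOmega}, the double integral is at most
\[
\sqrt{\frac{2\pi}{\kappa_1b}}\,(1+C\epsilon)\int_{\Rset}e^{-b\Omega(z)+2|z|}dz\le\kappa_1^{-1/2}j(1)^2e^{O(\epsilon)} .
\]
Here we used $\int e^{-b\Omega(z)}(e^{2|z|}-1)\,dz\lesssim1/b$ for large $b$. Altogether,
\[
Q(\phi,\psi)\le\kappa_1^{-1/2}s_1^{(1+\alpha)/2}s_2^{(1+\beta)/2}e^{O(\epsilon)}=\Ascr e^{O(\epsilon)}.\qedhere
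\]
\end{proof}

\subsection{The case of small \texorpdfstring{$p$}{p} or small \texorpdfstring{$\nu$}{nu}}

Here the line splits into a left half-line, on which $\alpha W$ is almost affine, and a region in which Laplace's method applies. Both parts contribute to $R$.

\begin{proposition}\label{proLAPLACE}
Let $\Lambda$ be larger than a suitable absolute constant and let $\alpha\ge\Lambda^{-1/3}$. Assume one of the following:
\[
\text{\rm(A)}\quad\ell=\Lambda\ \text{ and }\ 1/\Lambda\le\nu\le\Lambda;\qquad\qquad\text{\rm(B)}\quad\nu=1/\Lambda\ \text{ and }\ \ell\le\Lambda .
\]
Then $|R-R_*|\lesssim\Lambda^{-1/3}$.
\end{proposition}

\begin{proof}
We call a quantity \emph{negligible} if it is $O(\Lambda^{-1/3})$. Put $L=\ell+\log\Lambda$ and $x_0=\Lambda^{-3}/\kappa$. In both cases
\[
\nu\le L\le2\Lambda,\qquad\varepsilon L^3\lesssim\Lambda^{-1/2},\qquad\varepsilon\le\Lambda/\kappa,\qquad x_0\le2\Lambda^{-8/3},\qquad|\log x_0|\lesssim L ,
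\]
where $\varepsilon=\nu/\alpha$. In particular $\gamma=n/\varepsilon\ge8$, so Lemma \ref{lemLOGISTIC} applies. Define $z_0<z_1$ by
\[
ne^{z_0}=x_0,\qquad n\log(1+e^{z_1})=24L .
\]
Since $24L\le ne^{z_1}\le e^{24L}$, we have $1\le z_1-z_0\lesssim L$. Let
\[
\Phi=\frac12\log\frac{\kappa W_0''}{2\pi}+W_0,\qquad u_0=\int_{-\infty}^{z_0}\rho_0,\qquad R_1=-u_0\log u_0+\int_{z_0}^\infty\rho_0\Phi .
\]
We shall show that $R-R_1$ and $R_1-R_*$ are negligible.

\step1{Comparison of $\rho$ with $\rho_0$.}
Write $x=n\log(1+e^z)$. We have $ne^z/(1+e^z)\le x\le ne^z$, $1/B(\nu,n-\nu)\le n^\nu/\Gamma(\nu)$ and $x^\nu e^{-x/4}\le4^\nu\Gamma(\nu+1)$. Hence
\begin{equation}\label{eqRho0}
\rho_0\le\frac{x^\nu e^{-x/2}}{\Gamma(\nu)}\le\nu4^\nu e^{-x/4}\le e^{3\nu-x/4}.
\end{equation}
In particular $\rho_0(z_1)\le e^{-3L}$. Considering the cases $12L\ge n$ and $12L<n$ separately, we see that $W_0'(z_1)=n(1-e^{-24L/n})-\nu\ge1/3$. So $W_0'\ge1/3$ and $W'\ge1/4$ on $[z_1,\infty)$. On $(-\infty,z_1]$, the first two derivatives of $W$ and $W_0$ are $O(L)$.

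By Lemma \ref{lemLOGISTIC}, the oscillation of $W-W_0$ on $(-\infty,z_1]$ is $O(x_0+\varepsilon L)$. The masses of $\rho$ and $\rho_0$ to the right of $z_1$ are at most $4\rho(z_1)$ and $3\rho_0(z_1)$. Since both densities have total mass one, we obtain
\begin{equation}\label{eqClose}
\sup_{z\le z_1}|W-W_0|\lesssim x_0+\varepsilon L+e^{-3L}\lesssim\Lambda^{-1/2}L^{-2},\qquad\int_{z_1}^\infty\rho\lesssim e^{-3L}.
\end{equation}
Next, $\log(n^\nu B(\nu,n-\nu))=\log\Gamma(\nu)+O(\nu)$ gives $|W_0(z_0)|\lesssim L^2$. Therefore $|\Phi|\lesssim L^2$ on $[z_0,z_1]$. For $z\ge z_1$ we have $W_0\ge3L+(z-z_1)/3$ and $|\Phi|\lesssim W_0$, so $\int_{z_1}^\infty\rho_0|\Phi|$ is negligible.

\step2{The transition set.}
Let
\[
T=\{z\in[z_0,z_1]:\kappa W_0''(z)<\Lambda^9\},\qquad S=[z_0,z_1]\setminus T .
\]
We have $W_0''\ge ne^{-|z|}/4$. Hence $T\cap(-\infty,0]$ has length $O(\log\Lambda)$, and $|\log(\kappa W_0'')|\lesssim\log\Lambda+z_+$ on $T$. We claim that
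\[
\rho_0(z)\lesssim\Lambda^{-1}e^{-z_+/8}\qquad(z\in T).
\]
In case (B) this follows at once from \eqref{eqRho0}, because $x\ge nz_+$. Consider case (A). If $z\in T$ and $z\le0$, then $x\le4\Lambda^9/\kappa\le e^{-\Lambda/2}$, so $\rho_0\lesssim\nu e^{-\nu\Lambda/2}\lesssim1/\Lambda$. If $z\in T$ and $z>0$, then $z\ge\Lambda/2$, so $\rho_0\le e^{3n/2-nz/4}\le e^{-z/5}$. This proves the claim.

It follows that $\int_T\rho_0(\log\Lambda+|W_0|+|\Phi|)$ is negligible. By \eqref{eqClose}, the same is true with $\rho$ and $W$ in place of $\rho_0$ and $W_0$.

\step3{The upper bound for $R$.}
We apply \eqref{eqCost}, with the independent rule on $(-\infty,z_0)$ and on $(z_1,\infty)$.

For $J=(-\infty,z_0)$, Lemma \ref{lemLOGISTIC} gives $\nu-x_0\le A'\le\nu$ on $\hat J$. Hence $\alpha\log(A/A_J)\lesssim\alpha x_0/\nu\lesssim\Lambda^{-2}$. By \eqref{eqClose}, the cost of this interval is $-u_0\log u_0$, up to a negligible term.

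For $J=(z_1,\infty)$, the function $A$ decreases on $\hat J$, so $A(u)/A_J(u)\le w_J/(1-u)$. The cost is at most $w_J(\alpha-\log w_J)$. This is negligible, since $\alpha\le e^L$ and $w_J\lesssim e^{-3L}$.

We cut $[z_0,z_1]$ into intervals $J$ of length between $\Lambda^{-2}$ and $2\Lambda^{-2}$. By Lemma \ref{lemLOGISTIC} and Step 1, each of them satisfies the hypotheses of Lemma \ref{lemFOLD} with
\[
h=h_J=\sup_JW_0''+\Lambda^8/\kappa,\qquad\eta=C/\Lambda .
\]
On $J\cap S$ we have $\log h_J=\log W_0''+O(1/\Lambda)$. If $J$ meets $T$, then $0\le\log(\kappa h_J)\lesssim\log\Lambda$. By Steps 1 and 2, the total cost of these intervals is at most $\int_{z_0}^\infty\rho_0\Phi$ plus a negligible term. Thus $R\le R_1+O(\Lambda^{-1/3})$.

\step4{The lower bound for $R$.}
We use $R\ge-\int\rho\log m$ from \eqref{eqUpper}. By convexity of $W$, the quantity $\Delta(s,t)$ does not decrease when either variable moves away from the other.

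Let $t\in S$ and $|s-t|\le\Lambda^{-2}$. Since $\varepsilon\le\Lambda^{-8}W_0''(t)$, we have $W''(s)\ge(1-C/\Lambda)W_0''(t)$. Hence
\[
\min\{\Delta(s,t),\Delta(t,s)\}\ge\Big(1-\frac C\Lambda\Big)\frac\kappa2W_0''(t)(s-t)^2,\qquad\rho(s)\le\Big(1+\frac C\Lambda\Big)\rho(t).
\]
By monotonicity, $\min\{\Delta(s,t),\Delta(t,s)\}\ge\Lambda^5/4$ whenever $t\in S$ and $|s-t|\ge\Lambda^{-2}$. Using \eqref{eqClose} and $|\Phi(t)|\lesssim\Lambda^2$, we get
\[
m(t)\le\big(1+O(\Lambda^{-1/2})\big)e^{-\Phi(t)}+e^{-\Lambda^5/4}\le\big(1+O(\Lambda^{-1/2})\big)e^{-\Phi(t)}\qquad(t\in S).
\]

Now let $t<z_0$. Since $\kappa W_0''(z_0)\le\Lambda^{-3}$, the distance from $t$ to $S$ is at least $1$. So $m(t)\le\int_{\Rset\setminus S}\rho+e^{-\Lambda^5/4}\le w+\eta$, where $w=\int_{-\infty}^{z_0}\rho$ and $\eta$ is negligible. The contribution of these $t$ is at least $-w\log(w+\eta)\ge-w\log w-\eta$.

For all other $t$ we use $m\le1$. With Steps 1 and 2, this gives $R\ge R_1-O(\Lambda^{-1/3})$.

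\step5{Evaluation of $R_1$.}
Under $\rho_0$, the variable $e^z/(1+e^z)$ has the law $\mathrm{Beta}(\nu,n-\nu)$. The logarithmic moments of this law give
\begin{equation}\label{eqPhi}
\int_{\Rset}\rho_0\Phi=\frac12\log(e\kappa)-D .
\end{equation}
For $z\le z_0$ we have $\kappa W_0''=\Lambda^{-3}e^{z-z_0+O(x_0)}$ and $\rho_0=u_0\nu e^{\nu(z-z_0)+O(x_0)}$, where
\begin{equation}\label{equ0}
u_0=\frac{x_0^\nu\,\Gamma(n)\,e^{O(x_0)}}{n^\nu\Gamma(n-\nu)\Gamma(1+\nu)}.
\end{equation}
Subtracting $\int_{-\infty}^{z_0}\rho_0(\Phi+\log u_0)$ from \eqref{eqPhi}, we obtain
\[
R_1=\frac12\log(e\kappa)-D+u_0\Theta+O(x_0\Lambda),\qquad\Theta=\frac1{2\nu}+\log\nu-1+\frac12\log(2\pi\Lambda^3).
\]
We also note that
\begin{equation}\label{eqRY}
R_Y=\frac12\log(e\kappa)+O(1/\alpha)\qquad(\alpha\ge1).
\end{equation}

Suppose that $\nu\ge\Lambda^{-1/2}$. Then we are in case (A), and both $u_0\lesssim x_0^\nu$ and $\tau$ are $O(e^{-\sqrt\Lambda})$. Since $\Theta$, $D$, $R_Y$ and $\ell$ are $O(\Lambda)$, the difference $R_1-R_*$ is negligible by \eqref{eqRY}.

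Suppose that $\nu<\Lambda^{-1/2}$. Then $\kappa^{-\nu}\lesssim1$, and \eqref{equ0} gives
\[
u_0=\kappa^{-\nu}\big(1+\nu(b_n-3\log\Lambda)+O(\nu^2\log^2\Lambda+x_0)\big).
\]
By \eqref{eqD2}, the difference $u_0\Theta-\kappa^{-\nu}(D-1/2)$ is negligible. Put $E(s)=s/2-(1-e^{-\nu s})(D-1/2)$. Then
\[
R_1=E(\log\kappa)+O(\Lambda^{-1/3}),\qquad R_*=E(\ell)+(1-\tau)\Big(R_Y-\frac{\ell+1}2\Big).
\]
If $\alpha\ge\Lambda$, then $\log\kappa=\ell+O(\Lambda^{-1/2})$, because $\theta\le\nu$. Moreover $|E'|\lesssim1$ on $[0,\infty)$ by \eqref{eqD1}. So $R_1-R_*$ is negligible by \eqref{eqRY}.

If $\alpha<\Lambda$, then $|\log\kappa|$, $\ell$ and $R_Y$ are $O(\log\Lambda)$. We have $\nu(D-1/2)=1/2+O(\nu\log\Lambda)$ and $1-\tau\le\nu\ell$. So $E(\log\kappa)$, $E(\ell)$ and the last term of $R_*$ are all $O(\nu\log^2\Lambda)$, which is negligible.
\end{proof}

\subsection{Proof of Theorem \ref{thmMAIN}}

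Let $\Lambda=1/\delta$, so that $\ell,\nu\in[1/\Lambda,\Lambda]$. Theorem \ref{thmBOUNDS} gives $|R|+R_Y\lesssim G(\alpha)$. By \eqref{eqD1} we have $(1-\tau)|D|\lesssim\ell\le G(\alpha)$. Hence
\begin{equation}\label{eqCrude}
|R-R_*|\lesssim G(\alpha)\le1+\ell .
\end{equation}
This proves the theorem when $\Lambda$ is bounded by an absolute constant. For large $\Lambda$ there are three cases.

\smallskip\noindent\textbf{Case 1.} Let $\alpha\le\Lambda^{-1/3}$; this includes $\ell=1/\Lambda$. Then $G(\alpha)\lesssim\Lambda^{-1/4}$, and \eqref{eqCrude} suffices.

\smallskip\noindent\textbf{Case 2.} Let $\alpha>\Lambda^{-1/3}$ and $\nu=\Lambda$. Then $\nu\ell\ge(1-p)\nu\ge\Lambda^{2/3}/2$. Proposition \ref{proGAUSS} gives $R=R_Y+O(\Lambda^{-1/3})$. On the other hand, $|R_*-R_Y|\lesssim1/\nu+\tau\Lambda\lesssim1/\Lambda$.

\smallskip\noindent\textbf{Case 3.} Let $\alpha>\Lambda^{-1/3}$, and $\ell=\Lambda$ or $\nu=1/\Lambda$. Then Proposition \ref{proLAPLACE} applies.

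\smallskip
In each case $|R-R_*|\lesssim\Lambda^{-1/4}$, and Theorem \ref{thmMAIN} is proved.

\subsection{The limiting cases: Proof of Corollary \ref{corLIMITS}}

In (i) we have $\alpha\to0$, $\Ascr\to1$ and $\nu Z\to1$. So the claim follows from Theorem \ref{thmBOUNDS}.

For (ii), let $t=\lambda/n^2=\alpha/\nu$. If $\alpha\le t^{1/3}$, we use Theorem \ref{thmBOUNDS}. Otherwise $(1-p)\nu\ge t^{-1/3}/2$, and we use Proposition \ref{proGAUSS}.

In (iii) we have $\delta\to0$ and $\tau\ell\to0$. Theorem \ref{thmMAIN}, \eqref{eqPhi} and \eqref{eqRY} give
\[
\Cscr_{n,p,r}\sim e^D\Ascr\Pscr\sim\Pscr\exp\Big(-\int_{\Rset}\rho_0\Phi\Big).
\]
In the notation of \eqref{eqF}, $Z=B\int\rho_0F^{-1/\gamma}$. Let $\sigma=e^z/(1+e^z)$ and $k=(n-1)/2$. For fixed $z$, Laplace's method gives
\[
\lambda^kF\longrightarrow F_\infty:=\frac{\Gamma(n/2)}{2\sqrt\pi}\Big(\frac2{\sigma(1-\sigma)}\Big)^k .
\]
Moreover $F$ is comparable to $(1+\lambda w)^{-k}$, with constants depending only on $n$. So $|\log(\lambda^kF)|\le C_n(1+|z|)$. As $\rho_0$ decays exponentially, dominated convergence gives $(Z/B)^{-\gamma}\sim\lambda^{-k}\exp\int\rho_0\log F_\infty$. Finally, since $\kappa n=\lambda\theta\bt$,
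\[
\lambda^{-k}F_\infty e^{-\Phi}=\frac{\Gamma(n/2)}{2B\sqrt{\theta\bt}}\Big(\frac2\lambda\Big)^{n/2}e^{(\nu-n/2)z},\qquad\int_{\Rset}z\rho_0\,dz=\Psi(\nu)-\Psi(n-\nu).
\]
These identities yield (iii).

\begin{thebibliography}{99}

\bibitem{AC} E. Aras and T.A. Courtade, Entropy inequalities and Gaussian comparisons, arXiv:2206.14182.

\bibitem{Ba} F. Barthe, Optimal Young's inequality and its converse: a simple proof, \textit{Geom. Funct. Anal.} \textbf{8} (1998), 234--242.

\bibitem{Be} W. Beckner, Functionals for multilinear fractional embedding, \textit{Acta Math. Sin. (Engl. Ser.)} \textbf{31} (2015), 1--28.

\bibitem{BL} H.J. Brascamp and E.H. Lieb, Best constants in Young's inequality, its converse, and its generalization to more than three functions, \textit{Adv. Math.} \textbf{20} (1976), 151--173.

\bibitem{CDDFH} J.A. Carrillo, M.G. Delgadino, J. Dolbeault, R.L. Frank and F. Hoffmann, Reverse Hardy--Littlewood--Sobolev inequalities, \textit{J. Math. Pures Appl.} \textbf{132} (2019), 133--165.

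\bibitem{CLLT} L. Chen, Z. Liu, G. Lu and C. Tao, Reverse Stein--Weiss inequalities and existence of their extremal functions, \textit{Trans. Amer. Math. Soc.} \textbf{370} (2018), 8429--8450.

\bibitem{DZ} J. Dou and M. Zhu, Reversed Hardy--Littlewood--Sobolev inequality, \textit{Int. Math. Res. Not.} (2015), no. 19, 9696--9726.

\bibitem{GPX} Q. Guo, Z. Pu and J. Xia, Some reverse Hardy--Littlewood--Sobolev type inequalities, arXiv:2608.11818.

\bibitem{HL} G.H. Hardy and J.E. Littlewood, Some properties of fractional integrals. I, \textit{Math. Z.} \textbf{27} (1928), 565--606.

\bibitem{L} E.H. Lieb, Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities, \textit{Ann. of Math.} \textbf{118} (1983), 349--374.

\bibitem{LCCV} J. Liu, T.A. Courtade, P. Cuff and S. Verd\'u, Information-theoretic perspectives on Brascamp--Lieb inequality and its reverse, arXiv:1702.06260.

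\bibitem{NN} Q.A. Ng\^o and V.H. Nguyen, Sharp reversed Hardy--Littlewood--Sobolev inequality on $\Rset^n$, \textit{Israel J. Math.} \textbf{220} (2017), 189--223; arXiv:1508.02041.

\bibitem{So} S.L. Sobolev, On a theorem of functional analysis, \textit{Mat. Sb.} \textbf{4} (1938), 471--497.

\end{thebibliography}

\end{document}
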